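# Selective Inference with Many Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dataset of size $n$ is spread over $K$ machines, each of which selects predictors with the Lasso. A central machine seeks inference in the generalized linear model (GLM) built from these predictors. For fixed $K$, Liu and Panigrahi approximate the selective log-likelihood up to an error $o(a_n^2)$, where $a_n\to\infty$. From messages of the same size, we construct an approximation whose error tends to zero, and confidence intervals whose conditional coverage is asymptotically exact. If $a_k\ge1$ measures how atypical the outcome on machine $k$ is, our pivot has error of order $(\sum_k a_k^2/n)^{1/2}$. This allows every $a_n=o(\sqrt n)$ for fixed $K$, and every $K=o(n)$ for bounded $a_k$. A purely analytic version works for $K=o(\sqrt n)$ and can fail when $K/\sqrt n\to\infty$. The proofs rest on an approximation of the selection probability whose relative error has the best order attainable by a continuous formula.

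## 1 Introduction

Large datasets are often held by many sites that can exchange only short summaries. A basic question about any procedure in this setting is how many machines it tolerates. For a model fixed in advance, the answer is well understood. Averaging local estimators is as good as pooling the data when $K$ is small compared with $\sqrt n$ (Zhang et al., 2013). Similar limits hold in sparse regression (Battey et al., 2018), and exchanging gradients relaxes them (Jordan et al., 2019).

We study this question for a model that the machines have themselves selected. Liu and Panigrahi (2025) introduced the problem. They showed how to re-use the selection data through a selective likelihood, with messages of size $O(d^2)$ for a selected model of dimension $d$. Their main theorem identifies the leading term of the log-probability of selection for a fixed number of machines. Its remainder need not stay bounded, so it does not give a coverage guarantee.

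We propose a procedure with the same order of communication. It recovers the selective log-likelihood up to a vanishing error and yields conditionally valid intervals. These guarantees cover rare selection outcomes, discrete responses, and a number of machines that grows almost linearly in $n$.

Section 2 describes the problem and earlier work. Section 3 presents the procedure, and Section 4 states its guarantees. Section 5 extends them to high-dimensional designs, and Section 6 concludes. All proofs are in the Appendix.

## 2 Problem setup and background

### 2.1 Setup

Machine $k\in\{0,1,\dots,K\}$ holds $n_k=\rho_kn$ observations, indexed by disjoint sets $\mathcal C_k$. Machine 0 is the central machine. We condition on the predictors $x_i\in\mathbb R^p$. Under $\mathbb P_\theta$, the responses are independent and follow a regular exponential family with densities $\exp\{y\,x_i^\top\theta-A(x_i^\top\theta)\}$. The dispersion is known and set to one. The true parameter is $\beta$. Define
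$$T_k=\frac1{n_k}\sum_{i\in\mathcal C_k}x_iy_i,\qquad \psi_k(\theta)=\frac1{n_k}\sum_{i\in\mathcal C_k}A(x_i^\top\theta),\qquad H_k=\nabla^2\psi_k .$$

Each machine $k\ge1$ computes the Lasso estimator
$$\widehat B_k=\operatorname*{argmin}_b\ \psi_k(b)-b^\top T_k+\sum_j\lambda_{kj}|b_j| .$$
Let $\widehat E_k$ be its support and $\widehat S_k$ its nonzero signs. Let $\widehat Z_k$ collect the coordinates of $T_k-\nabla\psi_k(\widehat B_k)$ outside $\widehat E_k$. The central machine combines the observed supports $E_k$, by a union or any other rule, into a set $E$ of size $d$. We identify vectors in $\mathbb R^E$ with vectors in $\mathbb R^p$ that vanish off $E$.

### 2.2 Problem

We condition on $\mathcal A=\bigcap_{k\ge1}\mathcal A_k$, where
$$\mathcal A_k=\{\widehat E_k=E_k,\ \widehat S_k=S_k,\ \widehat Z_k\in\mathcal Z_k\}.\tag{1}$$
Here $\mathcal Z_k$ is a box, meaning a product of intervals, inside $\prod_{j\notin E_k}[-\lambda_{kj},\lambda_{kj}]$. The largest box conditions on supports and signs only. A small box also conditions on the approximate value of the subgradient. The selective log-likelihood is
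$$\ell(b)=\sum_{k=0}^Kn_k\{b^\top T_k-\psi_k(b)\}-\log\mathbb P_b(\mathcal A),\qquad b\in\mathbb R^E .$$

Two questions arise.

1. Can the central machine recover $\ell$ from short messages, up to a constant and a vanishing error?
2. For how many machines, and for how rare an outcome, can it give intervals that are valid conditional on $\mathcal A$?

We measure the outcome on machine $k$ by
$$a_k=1+\sqrt{n_k}\Big\{\operatorname{dist}(\beta,\mathcal K_k)+\max_j\lambda_{kj}\Big\}+\frac1{\delta_k}.$$
Here $\mathcal K_k$ is the set of vectors with support $E_k$ and signs $S_k$, and $\delta_k/\sqrt{n_k}$ is the shortest side of $\mathcal Z_k$. If all predictors are selected, we set $\delta_k=\infty$. The distance term is the size of the coefficients that machine $k$ missed or gave the wrong sign.

### 2.3 Some background

Let $\mathcal A_k^\circ$ be the event that $T_k=\nabla\psi_k(b)+(\lambda_{k,E_k}S_k,z)$ for some $b$ supported in $E_k$ and some $z\in\mathcal Z_k$, with no constraint on signs. Let $\mathcal A^\circ=\bigcap_k\mathcal A_k^\circ$. With $F=E_k$ and $H=H_k(\beta)$ in the $k$th term, define
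$$Q(\beta)=\sum_{k=1}^K\ \inf_{\operatorname{sign}(b)=S_k}\frac{n_k}2(b-\bar b_k)^\top H_{FF}(b-\bar b_k),\qquad \bar b_k=H_{FF}^{-1}\{(H\beta)_F-\lambda_{k,F}S_k\}.$$

Liu and Panigrahi (2025; Theorem 4 in the 2023 arXiv version) fix $K$ and $p$. They take $\beta$ proportional to $a_n/\sqrt n$, where $a_n\to\infty$ and $a_n=o(\sqrt n)$. They show that the log-probability of the signs, given the subgradients, is $-Q(\beta)+o(a_n^2)$ up to a term free of the parameter. In writing their objective as $Q$, we have minimized out an auxiliary variable and dropped a barrier penalty. Their development assumes equicontinuous densities, exponentially negligible remainders, stability of large deviations under perturbation, and weak or redundant missed predictors.

Their design is random, and they condition on the exact subgradient. Given a generic design, the exact subgradient can determine binary responses completely, which is why we use boxes. Their scaling corresponds to $a_k=O(a_n)$, with boxes as small as $1/(a_n\sqrt n)$.

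### 2.4 Contributions and other related work

We make three contributions.

- We approximate $\log\mathbb P_\beta(\mathcal A)$ with error $O(\sum_ka_k/\sqrt{n_k})$ under a third-moment condition. In the regime above, this replaces $o(a_n^2)$ by $O(a_n/\sqrt n)$.
- We obtain a likelihood and a pivot from short messages, with guarantees whenever $\sum_ka_k^2=o(n)$.
- We show that continuous formulas for the selection probability cannot attain a smaller error, and cannot go beyond $K=o(\sqrt n)$.

Yuan et al. (2026) extend the theorem of Liu and Panigrahi to quantile regression, again with fixed $K$ and error $o(a_n^2)$. Both papers build on Panigrahi and Taylor (2023). With centralized data, exact Gaussian pivots are given by Lee et al. (2016) and Panigrahi et al. (2024). Asymptotic methods for GLMs include Tian and Taylor (2018), Shen et al. (2026) and Perry et al. (2026). Panigrahi (2023) treats rare outcomes of selection on one pilot sample.

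We borrow several ideas. Nuisance parameters are removed by conditioning, as in Fithian et al. (2014). The change of variables through the Lasso's optimality conditions appears in Zhou (2014) and Tian Harris et al. (2016). Formula (5) below integrates the saddlepoint density of Daniels (1954) and Barndorff-Nielsen (1983). We analyze it by smoothing and by tilting on small boxes, in the tradition of Stone (1965) and Borovkov and Mogul'skii (1998). Our recentering step is a selective analogue of the gradient correction of Jordan et al. (2019). The bound on interval length is of the kind found by Kivaranovic and Leeb (2020).

## 3 Selective inference with many machines

### 3.1 Messages to the central machine

The central machine computes the MLE $\widehat\beta_0$ in the selected model from its own data, and sets $\Sigma=\rho_0H_0(\widehat\beta_0)_{EE}$. It broadcasts $E$ and $\widehat\beta_0$.

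Write $F=E_k$, and let $\widehat\theta_k$ be the unpenalized MLE on machine $k$ with all $p$ predictors. The machine returns
$$\widehat u_k=\sqrt{n_k}\,\widehat B_{k,F},\quad G_k=H_k(\widehat\beta_0)_{FF},\quad J_k=H_k(\widehat\beta_0)_{EF},\quad g_k=\sqrt{n_k}\,\{H_k(\widehat B_k)(\widehat\theta_k-\widehat\beta_0)\}_F.\tag{2}$$
If $\widehat\theta_k$ does not exist, it sets $g_k=0$. These quantities define an auxiliary truncated Gaussian vector $v_k$, with density proportional to
$$\exp\big(-\tfrac12v^\top G_kv-g_k^\top v\big)\,\mathbf 1\{\operatorname{sign}(\widehat u_k+v)=S_k\}.$$
We write $\mathbb E^\#$ for expectation over auxiliary variables, with the data held fixed.

The procedure has two versions, which differ in a centering vector $\tau_k\in\mathbb R^E$. The *analytic* version takes $\tau_k=J_k\mathbb E^\#v_k$. In the *recentered* version, machine $k$ also sends
$$\tau_k=\sqrt{n_k}\,J_kG_k^{-1}\big(\mathbb E_{\widehat\beta_0}[T_k\mid\mathcal A_k]-T_k\big)_F.\tag{3}$$
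The expectation in (3) is a local computation. The machine can simulate responses at its own design and keep those that reproduce its own outcome. Under the union rule, both versions use two exchanges and $O(d^2)$ numbers per machine.

### 3.2 Merging the messages

Let $N\sim\mathcal N(0,\Sigma)$ and $v_1,\dots,v_K$ be independent, and define
$$W=N+\sum_{k=1}^K\sqrt{\rho_k}\,\{J_k(v_k-\mathbb E^\#v_k)+\tau_k\}.$$
This vector imitates the difference between a fresh copy of the sufficient statistic and its observed value. Let $\mathbb P_b^\#$ be the tilt of the auxiliary law by $\exp\{\sqrt n(b-\widehat\beta_0)^\top W\}$. Our log-likelihood and our pivot for $j\in E$ are
$$\widetilde\ell(b)=-\log\mathbb E^\#\exp\{\sqrt n(b-\widehat\beta_0)^\top W\},\qquad \Pi_j(b_j)=\mathbb P_b^\#(W_j\le0\mid W_{-j}=0).\tag{4}$$
Both reduce to Gaussian orthant integrals. Given $W_{-j}=0$, the tilt involves only $b_j$, and $\Pi_j$ decreases continuously from 1 to 0.

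**Algorithm 1.**

1. Each local machine solves its Lasso and sends $E_k$.
2. The central machine broadcasts $E$ and $\widehat\beta_0$.
3. Each local machine returns (2), and also (3) in the recentered version.
4. The central machine reports $\mathrm{CI}_j=\{b_j:\alpha/2\le\Pi_j(b_j)\le1-\alpha/2\}$.

## 4 Theory

**Assumption 1.** There is $\kappa\ge1$ such that, for all $k$ and all $|\theta-\beta|\le1/\kappa$, the law $\mathbb P_\theta$ is defined and
$$H_k(\theta)\succeq I/\kappa,\qquad \frac1{n_k}\sum_{i\in\mathcal C_k}|x_i|^3\,\mathbb E_\theta|y_i-A'(x_i^\top\theta)|^3\le\kappa .$$

The designs may differ across machines, and no density is required. Unless stated otherwise, constants depend only on $p$ and $\kappa$.

### 4.1 The probability of selection

Let $\Theta_k$ be the set of $\theta$ with $|\theta-\beta|\le1/\kappa$ for which the Lasso, run with $T_k=\nabla\psi_k(\theta)$, gives the outcome (1). Define
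$$\widetilde P_k=\Big(\frac{n_k}{2\pi}\Big)^{p/2}\int_{\Theta_k}\sqrt{\det H_k(\theta)}\;e^{-n_k\{(\theta-\beta)^\top\nabla\psi_k(\theta)-\psi_k(\theta)+\psi_k(\beta)\}}\,d\theta.\tag{5}$$

**Theorem 1.** Under Assumption 1, there are $c_0,C>0$ such that, if $a_k\le c_0\sqrt{n_k}$ for all $k\ge1$, then
$$\Big|\log\mathbb P_\beta(\mathcal A)-\sum_{k=1}^K\log\widetilde P_k\Big|\le C\sum_{k=1}^K\frac{a_k}{\sqrt{n_k}} .$$

The theorem holds in finite samples and includes outcomes of exponentially small probability. A quadratic expansion recovers the earlier formula, with an explicit remainder and no unspecified constant.

**Corollary 2.** Under the same conditions,
$$\log\mathbb P_\beta(\mathcal A\mid\mathcal A^\circ)=-Q(\beta)+O\Big(\sum_k\big\{a_k^3/\sqrt{n_k}+\log(2a_k)\big\}\Big).$$
Suppose instead that the $x_i$ are i.i.d. and bounded, $\beta$ is bounded, $A$ is finite on $\mathbb R$, and $\mathcal I=\mathbb EH_k(\beta)$ is nonsingular. Then the formula holds without conditioning on the design, with $\mathcal I$ in place of $H_k(\beta)$ and with constants depending on the model.

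The proofs are in Appendix A.

### 4.2 Selective likelihood and coverage

**Assumption 2.** The support of $\beta$ is contained in $E$, and $\rho_0\ge1/\kappa$.

Define
$$\Delta_2=\Big(\frac1n\sum_{k=1}^Ka_k^2\Big)^{1/2},\qquad \Delta_1=\frac1{\sqrt n}\sum_{k=1}^Ka_k,\qquad \bar\delta^2=\sum_{k=1}^K\rho_kn_k\operatorname{diam}(\mathcal Z_k)^2 .$$
Our main result concerns an arbitrary sequence of problems with $p$ and $\kappa$ fixed. The number of machines, their sizes, the designs, the penalties, the parameter and the outcome may all vary. Its conclusions are therefore uniform in these quantities.

**Theorem 3.** Let Assumptions 1 and 2 hold, with $a_k\le c_0\sqrt{n_k}$ for all $k\ge1$. For the recentered version, put $\Delta=\Delta_2$. For the analytic version, put $\Delta=\Delta_1$ and assume $\min_kn_k/\log n\to\infty$. If $\Delta\to0$, the following hold conditional on $\mathcal A$.

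(i) For every fixed $R$,
$$\sup_{h\in\mathbb R^E,\ |h|\le R}\big|(\widetilde\ell-\ell)(\beta+h/\sqrt n)-(\widetilde\ell-\ell)(\beta)\big|=O_P(\Delta+\bar\delta).$$

(ii) On an enlarged probability space, $\Pi_j(\beta_j)=U+O_P(\Delta)$ with $U$ uniform on $[0,1]$. In particular,
$$\mathbb P_\beta(\beta_j\in\mathrm{CI}_j\mid\mathcal A)\to1-\alpha .$$

(iii) Whenever it is defined, $\mathrm{CI}_j$ is no longer than the Wald interval based on the central machine alone.

(iv) If the expectation in (3) is replaced by an average of $n_{\rm sim}\to\infty$ independent draws, then (i) and (ii) hold with $\Delta+n_{\rm sim}^{-1/2}$ in place of $\Delta$.

The proof is in Appendix B. Part (ii) allows conditioning on supports and signs only. Part (i) needs small boxes because our messages discard the information in the subgradients. Cubes of side $n_k^{-3/4}$ contribute $O((K/n)^{1/4})$ to both $\Delta_2$ and $\bar\delta$.

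The analytic version covers the whole regime of Section 2.3, and bounded $a_n$ as well. For machines of equal size and bounded $a_k$, it allows $K=o(\sqrt n)$, while the recentered version allows $K=o(n)$. By (iv), the simulation error does not grow with $K$.

### 4.3 Limits of continuous approximations

Gaussian, barrier and saddlepoint formulas such as $Q$ and (5) depend continuously on the penalties. This restricts what they can achieve.

**Proposition 4.** Consider logistic regression with $p=1$, $x_i=1$ and $\beta=0$, where every local machine selects the predictor with a positive sign. Let $\lambda_k^\circ\in[n_k^{-1/2},c_0/2]$ be such that $n_k(1/2+\lambda_k^\circ)$ is an integer.

(i) Any approximation of $\log\mathbb P_0(\mathcal A)$ that is continuous in the penalties has worst-case error at least $\sum_ka_k/\sqrt{n_k}$ on every neighborhood of $\lambda^\circ$.

(ii) Any such approximation of $\log\mathbb P_0(\mathcal A)-\log\mathbb P_{-1/\sqrt n}(\mathcal A)$ has worst-case error at least $K/(4\sqrt n)$ there.

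(iii) Let $n_k=m$ for $k\ge1$ and $n_0=Km$, with $K/\sqrt n\to\infty$ and $\log K=o(m)$. For some common penalties of order $m^{-1/2}$, the conditional coverage of the analytic version tends to zero.

Thus the order of the error in Theorem 1 is optimal among continuous formulas, and recentering cannot be omitted when $K/\sqrt n\to\infty$. The proof is in Appendix C.

## 5 Addressing many predictors

When $p$ is large, we run steps 3 and 4 of Algorithm 1 on the columns in $E$ only. In particular, $\widehat\theta_k$ becomes the local MLE in the selected model. Suppose that $E_k\subseteq E$ and that $\mathcal Z_k$ constrains only coordinates in $E\setminus E_k$. Let $\mathcal A'\supseteq\mathcal A$ be the event (1) for the Lassos restricted to $E$.

**Proposition 5.** Let Assumption 2 hold, and let Assumption 1 hold for the columns in $E$. Suppose that $|x_{ij}|\le\kappa$, and that $A''$ and $|A'''|$ are at most $\kappa$ within distance $1/\kappa$ of every $x_i^\top\beta$. Suppose that machine $k$ uses a single penalty $\lambda_k$, and that
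$$\|H_k(\beta)_{E^cE}H_k(\beta)_{EE}^{-1}\|_{\infty\to\infty}\le1-1/\kappa,\qquad n_k\lambda_k^2\ge C_0\log(pn),\qquad a_k\le c_0\sqrt{n_k},$$
for suitable $c_0,C_0$ depending on $d$ and $\kappa$. Then $\mathbb P_\beta(\mathcal A\mid\mathcal A')\ge1-2/n$. Theorems 1 and 3 hold for $\mathcal A$, with all approximations computed from the columns in $E$ and with constants depending only on $d$ and $\kappa$.

If $\lambda_k\asymp\{\log(pn)/n_k\}^{1/2}$ and $\operatorname{dist}(\beta,\mathcal K_k)=O(\lambda_k)$, then $\Delta_2\to0$ exactly when $K\log(pn)=o(n)$. For equal sizes, this asks only that the local penalties tend to zero. The proof is in Appendix D.

## 6 Conclusion

Messages of size $O(d^2)$ suffice for a selective likelihood with vanishing error and for asymptotically exact conditional coverage, with rare outcomes and with almost linearly many machines.

Our theory assumes a correct selected model of bounded dimension, known dispersion, and a fixed share of data at the central machine. The procedure requires Gaussian orthant integrals, whereas the earlier one required a convex program. For rare outcomes, evaluating (3) by rejection sampling is slow, and samplers such as that of He and Liu (2026) may help. We have not studied numerical performance.

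## Appendix A. Proofs for Section 4.1

By Hölder's inequality, Assumption 1 bounds $H_k$ and $\nabla^3\psi_k$ on the ball $|\theta-\beta|\le1/\kappa$. We write $\phi_H$ for the $\mathcal N(0,H)$ density.

### A.1 A smoothing bound

Let $\operatorname{osc}(\Gamma;x,t)$ be the oscillation of a function $\Gamma$ on the open ball of radius $t$ about $x$.

**Lemma 6.** Let $X_1,\dots,X_m\in\mathbb R^p$ be independent and centered. Put $\epsilon=m^{-1/2}$ and $\xi=\epsilon\sum_iX_i$. Suppose that $H=\operatorname{Cov}\xi\succeq I/\kappa$ and $m^{-1}\sum_i\mathbb E|X_i|^3\le\kappa$. There is a random variable $\Lambda\ge1$ with $\mathbb E\Lambda^p\le C$ such that every bounded, compactly supported Borel function $\Gamma$ satisfies
$$\Big|\mathbb E\Gamma(\xi)-\int\Gamma\phi_H\Big|\le C\epsilon\int|\Gamma|+C\,\mathbb E\int\operatorname{osc}(\Gamma;x,\epsilon\Lambda)\,dx .$$

*Proof.* A standardized sum with Lyapunov ratio $L_m$ has characteristic function within $16L_m|t|^3e^{-t^2/3}$ of $e^{-t^2/2}$ for $|t|\le1/(4L_m)$ (Petrov, 1975, Chapter V, Lemma 1). Applied to projections of $\xi$, this gives
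$$|\mathbb Ee^{it^\top\xi}-e^{-t^\top Ht/2}|\le C\epsilon|t|^3e^{-c|t|^2}\qquad\text{for }|t|\le c/\epsilon .$$

Let $\omega$ be independent of $\xi$, with i.i.d. coordinates of density proportional to $(\sin(c'x)/x)^{2p+2}$. For small $c'$, its characteristic function vanishes outside $|t|\le c$, and its density is bounded below on the unit ball. Also $\mathbb E|\omega|^p\le C$.

By Fourier inversion, the density of $\xi+\epsilon\omega$ is uniformly within $C\epsilon$ of $\mathbb E\phi_H(\cdot-\epsilon\omega)$, and hence of $\phi_H$. This bounds $|\mathbb E\Gamma(\xi+\epsilon\omega)-\int\Gamma\phi_H|$ by $C\epsilon\int|\Gamma|$. The same density at $x$ is at least $c\epsilon^{-p}\mathbb P(|\xi-x|\le\epsilon)$, so $\mathbb P(|\xi-x|\le\epsilon)\le C\epsilon^p$. With $\Lambda=2+|\omega|$,
$$|\Gamma(\xi+\epsilon\omega)-\Gamma(\xi)|\le C\epsilon^{-p}\int\mathbf 1\{|\xi-x|\le\epsilon\}\operatorname{osc}(\Gamma;x,\epsilon\Lambda)\,dx .$$
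Taking expectations completes the proof. ∎

### A.2 The conditional law on one machine

Fix a machine and drop its index. Put $m=n_k$, $\epsilon=m^{-1/2}$ and $F=E_k$, and list the coordinates in $F$ first. For $w=(u,\zeta)\in\mathbb R^F\times\mathbb R^{F^c}$, let $b(w)=(\epsilon u,0)$ and
$$\xi(w)=\epsilon^{-1}\{\nabla\psi(b(w))+(\lambda_FS,\epsilon\zeta)-\nabla\psi(\beta)\},\qquad \widehat\xi=\epsilon^{-1}\{T-\nabla\psi(\beta)\}.$$
The map $\xi$ is injective because $\psi$ is strictly convex. Its Jacobian is
$$D(b)=\begin{pmatrix}H(b)_{FF}&0\\H(b)_{F^cF}&I\end{pmatrix}.$$
By the optimality conditions, $\mathcal A=\{\widehat\xi\in\xi(\mathcal R)\}$, where $\mathcal R=\{u:\operatorname{sign}u=S\}\times\epsilon^{-1}\mathcal Z$.

We use only the following facts. The box $\mathcal R$ has sides at least $1/a$, where $1\le a\le c_0/\epsilon$. Its closure contains a point $w_0$ with $|b(w_0)-\beta|\le a\epsilon$ and $|\xi(w_0)|\le Ca$. The results therefore also apply to $\mathcal A_k^\circ$. They apply to the central machine with $F=\{1,\dots,p\}$, $\lambda=0$, $\mathcal R=\mathbb R^p$ and $a=1$.

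**Localization.** Let $\mathcal U=\{w:\|w-w_0\|_\infty\le c_1/\epsilon\}$. We choose $c_1$ small and then $c_0$ much smaller. The first block of $\xi$ is the gradient of a strongly convex function of $u$, and the second is a translate of $\zeta$. Hence $\xi$ is bi-Lipschitz on $\mathcal U$, and $\xi(\mathcal U)$ contains a ball of radius $c/\epsilon$ about 0.

On the event $\mathcal G=\{\widehat\xi\in\xi(\mathcal U)\}$, define $\widehat w=\xi^{-1}(\widehat\xi)$. Taylor's theorem and Chernoff's bound give
$$\log\mathbb Ee^{t^\top\widehat\xi}\le C|t|^2\quad\text{for }|t|\le1/(\kappa\epsilon),\qquad \mathbb P(\mathcal G^c)\le Ce^{-cm}.\tag{6}$$

**The exponent.** For $w\in\mathcal U$, define $\theta=\theta(w)$ by $\nabla\psi(\theta)=\nabla\psi(\beta)+\epsilon\xi(w)$. Strong convexity gives a solution with $|\theta-\beta|\le\kappa\epsilon|\xi(w)|$. In the variable $w$, the integrand of (5) becomes
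$$f(w)=\frac{\det D(b(w))\,e^{-V(w)}}{(2\pi)^{p/2}\sqrt{\det H(\theta)}},\qquad V(w)=m\{(\theta-\beta)^\top\nabla\psi(\theta)-\psi(\theta)+\psi(\beta)\}.$$
The logarithm of $fe^V$ is bounded and $C\epsilon$-Lipschitz.

As a function of $\xi$, $V$ has gradient $(\theta-\beta)/\epsilon$ and Hessian $H(\theta)^{-1}$. This Hessian is $C\epsilon$-Lipschitz, and $V\asymp|\xi|^2$. By the chain rule,
$$\nabla V(w)=D(b(w))^\top(\theta-\beta)/\epsilon,\qquad \|\nabla^2V(w)-M\|\le C\epsilon(a+|w-w_0|),\tag{7}$$
where
$$M=D(\beta)^\top H(\beta)^{-1}D(\beta)=\operatorname{diag}\big(H(\beta)_{FF},\,(H(\beta)^{-1})_{F^cF^c}\big).$$
In particular, $V$ is strongly convex on $\mathcal U$.

Let $w^*=(u^*,\zeta^*)$ minimize $V$ over $\overline{\mathcal R}\cap\mathcal U$. Put $\gamma=\nabla V(w^*)$, $y=w-w^*$ and $r=|y|$. Since $V(w^*)\le V(w_0)\le Ca^2$, each of $|\xi(w^*)|$, $|\gamma|$ and $|w^*-w_0|$ is at most $Ca$. Thus $w^*$ lies at distance at least $c/\epsilon$ from $\partial\mathcal U$, and $\gamma^\top y\ge0$ on all of $\mathcal R$. On $\mathcal U$ we also have
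$$|\xi(w)-\xi(w^*)-D(\beta)y|\le Ca\epsilon(1+r)^2.\tag{8}$$

Let $q(w)=\exp(-\gamma^\top y-y^\top My/2)$ and $I_*=\int_{\mathcal R}q$. Let $w^\circ=(u^\circ,\zeta^\circ)$ have density $q/I_*$ on $\mathcal R$. Its two blocks are independent because $M$ is block diagonal. Finally, put
$$\eta=\widehat\xi-\xi(w^*),\qquad \eta^\circ=D(\beta)(w^\circ-w^*).$$

**Lemma 7.** Let $0\le R\le2c_0/\epsilon$.

(a) Both $\mathbb P(\mathcal A)$ and $\int_{\mathcal R\cap\mathcal U}f$ equal $f(w^*)I_*\{1+O(a\epsilon)\}$. Moreover $ca^{-p}\le I_*\le C$, so $\mathbb P(\mathcal A)\ge e^{-Ca^2}$.

(b) $\mathbb E[e^{R|\eta|}\mathbf 1_{\mathcal G^c}\mid\mathcal A]\le C_Re^{-cm}$ and $\mathbb Ee^{R|\eta^\circ|}\le C_R$.

(c) If $\varphi$ is locally Lipschitz and $|\varphi(x)|+|\nabla\varphi(x)|\le e^{R|x|}$, then
$$\big|\mathbb E[\varphi(\eta)\mid\mathcal A]-\mathbb E\varphi(\eta^\circ)\big|\le C_R\,a\epsilon .$$

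*Proof. Step 1: integrals.* The box $\overline{\mathcal R}$ contains a cube of side $1/a$ that contains $w^*$, and $q\ge c$ on this cube. This gives the lower bound on $I_*$. The upper bound follows from $\gamma^\top y\ge0$.

For $t\in(0,1]$, the contraction $y\mapsto ty$ maps $\overline{\mathcal R}$ into itself. Hence $I_*\ge t^p\int_{\mathcal R}\exp(-\gamma^\top y-Ct^2r^2)$. Taking $t$ small shows that, for any $c',C'>0$,
$$\int_{\mathcal R}\exp(-\gamma^\top y-c'r^2+C'r)\,dw\le C(c',C')\,I_*.\tag{9}$$
This proves the second bound in (b).

On $\mathcal U$, both $f/f(w^*)$ and $q$ are at most $Ce^{-\gamma^\top y-cr^2}$. By (7), their logarithms differ by at most $Ca\epsilon(1+r)^3$. Put $\bar\varphi(w)=\varphi(\xi(w)-\xi(w^*))$. Using (8), (9) and $r\ge c/\epsilon$ outside $\mathcal U$, we get
$$\int_{\mathcal R\cap\mathcal U}\bar\varphi f=f(w^*)I_*\{\mathbb E\varphi(\eta^\circ)+O_R(a\epsilon)\}.\tag{10}$$

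*Step 2: one cell.* Partition $\mathcal R\cap\mathcal U$ into boxes $\mathcal B$ with sides in $[1/(2a),1/a]$. Fix one, with center $w'$. Put $\theta'=\theta(w')$, $r'=|w'-w^*|$ and $h=(\theta'-\beta)/\epsilon$. Under $\mathbb P_{\theta'}$, the vector $x=\widehat\xi-\xi(w')$ satisfies the hypotheses of Lemma 6, and
$$d\mathbb P_\beta/d\mathbb P_{\theta'}=\exp\{-V(w')-h^\top x\},\qquad |h|\le C(a+r').\tag{11}$$

Define $\Gamma(x)=\bar\varphi(w)e^{-h^\top x}$ if $x=\xi(w)-\xi(w')$ with $w\in\mathcal B$, and $\Gamma(x)=0$ otherwise. On this image of $\mathcal B$ we have $|x|\le C/a$, so $|h^\top x|\le C(1+r')$. There $\Gamma$ is bounded by $C_Re^{C_Rr'}$ and has Lipschitz constant at most $C_Rae^{C_Rr'}$.

The image has volume at most $Ca^{-p}$. Its boundary is covered by $C(1+1/(at))^{p-1}$ balls of radius $t$. Therefore
$$\int\operatorname{osc}(\Gamma;x,t)\,dx\le C_Re^{C_Rr'}\,t\,(t+1/a)^{p-1}.$$
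Since $\epsilon\le1/a$, Lemma 6 gives
$$\Big|\mathbb E_{\theta'}\Gamma(x)-\int\Gamma\phi_{H(\theta')}\Big|\le C_R\,a\epsilon\,e^{C_Rr'}a^{-p}.$$

By Taylor's theorem in the variable $\xi$, for $w\in\mathcal B$,
$$e^{-V(w')-h^\top x}\,\phi_{H(\theta')}(x)\det D(b(w))=f(w)\{1+O(\epsilon)\}.$$
In particular, $e^{-V(w')}\le Ce^{Cr}f(w)$ on $\mathcal B$. Combining the last two displays with (11),
$$\Big|\mathbb E_\beta[\bar\varphi(\widehat w)\mathbf 1\{\widehat w\in\mathcal B\}]-\int_{\mathcal B}\bar\varphi f\Big|\le C_R\,a\epsilon\int_{\mathcal B}e^{C_Rr}f .$$

*Step 3: summation.* Sum over the cells and use (9). This shows that $\mathbb E[\varphi(\eta)\mathbf 1_{\mathcal A\cap\mathcal G}]$ also equals the right side of (10). By (6) and Cauchy–Schwarz,
$$\mathbb E[e^{R|\eta|}\mathbf 1_{\mathcal G^c}]\le C_Re^{CRa-cm}\le C_R'\,e^{a^2-cm}.$$
Since $f(w^*)I_*\ge e^{-Ca^2}$ and $a^2\le c_0^2m$, this is at most $C_R'e^{-cm/2}f(w^*)I_*$ for small $c_0$. Taking $\varphi=1$ proves (a). Dividing by $\mathbb P(\mathcal A)$ proves (b) and (c). ∎

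### A.3 Proof of Theorem 1

The part of (5) not represented in $\int_{\mathcal R\cap\mathcal U}f$ has $|\theta-\beta|\ge c$. It is therefore at most $Cm^{p/2}e^{-cm}$. Lemma 7(a) gives $|\log\mathbb P_\beta(\mathcal A_k)-\log\widetilde P_k|\le Ca_k/\sqrt{n_k}$. The events $\mathcal A_k$ are independent, so the bounds add. ∎

### A.4 Proof of Corollary 2

By Lemma 7(a), $\log\mathbb P(\mathcal A_k)=-V(w^*)+O(\log2a)$. Define $\xi_1(w)$ by replacing $\nabla\psi(b)-\nabla\psi(\beta)$ in $\xi(w)$ with $H(\beta)(b-\beta)$. Put $V_1=\xi_1^\top H(\beta)^{-1}\xi_1/2$.

The minimizer of $V_1$ over $\overline{\mathcal R}$ lies within $Ca$ of $w_0$, as does $w^*$. In that region $|V-V_1|\le C\epsilon a^3$. The quadratic $V_1$ has Hessian $M$ and vanishes at a point with $\epsilon u=\bar b_k$. Its minimum over $\overline{\mathcal R}$ is thus the $k$th term of $Q(\beta)$ plus a minimum over $\zeta$. For $\mathcal A_k^\circ$, only the latter remains. Subtracting and summing proves the first claim.

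For a random design, Hoeffding's inequality gives $\|H_k(\beta)-\mathcal I\|\le C'a\epsilon$ outside an event of probability $2p^2e^{-cC'^2a^2}$. For large $C'$, this probability is smaller than $e^{-Ca^2}/2$, half the lower bound in Lemma 7(a). For all other designs, Assumption 1 holds, and replacing $H(\beta)$ by $\mathcal I$ changes $V_1$ by $O(\epsilon a^3)$ in the relevant region. Averaging the probabilities of $\mathcal A_k$ and $\mathcal A_k^\circ$ over the design proves the second claim. ∎

## Appendix B. Proof of Theorem 3

All probabilities are conditional on $\mathcal A$. This keeps the machines independent and does not affect machine 0.

Let $\mathcal W_1,\mathcal W_2$ be the Wasserstein distances. Suppose that $\pi\propto e^{-\Upsilon}$ and $\pi'\propto e^{-\Upsilon'}$ are laws on the same open convex set, with $\nabla^2\Upsilon\succeq cI$. The Brascamp–Lieb, logarithmic Sobolev and transportation inequalities (Bobkov and Ledoux, 2000) give
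$$\operatorname{Cov}\pi\preceq I/c,\qquad \mathcal W_2(\pi,\pi')\le c^{-1}\|\nabla\Upsilon-\nabla\Upsilon'\|_{L^2(\pi')}.\tag{12}$$

Put $h_0=\sqrt n(\widehat\beta_0-\beta)$, $\Sigma^*=\rho_0H_0(\beta)_{EE}$ and $Y_0=\sqrt{n_0}\{T_0-\nabla\psi_0(\beta)\}_E$. Strong convexity and Taylor's theorem give
$$h_0=O_P(1),\qquad \Sigma=\Sigma^*+O_P(n^{-1/2}),\qquad \Sigma h_0=\sqrt{\rho_0}\,Y_0+O_P(n^{-1/2}).\tag{13}$$
It suffices to work on $\{|h_0|\le R\}$ for an arbitrary fixed $R$. Constants may now depend on $R$. Note that $n^{-1/2}\le\Delta_2\le\Delta$.

### B.1 Comparison on one machine

We keep the notation of Appendix A.2. Put $G^*=H(\beta)_{FF}$ and $J^*=H(\beta)_{EF}$, and define $Lx=J^*(G^*)^{-1}x_F$ for $x\in\mathbb R^p$. Then
$$L\eta^\circ=J^*(u^\circ-u^*),\qquad \eta^\circ_E-L\eta^\circ=(0,\zeta^\circ-\zeta^*)_E.\tag{14}$$

Let $s\in\mathbb R^E$ satisfy $|s|\le R\sqrt{\rho_k}$. A subscript $s$ refers to the parameter $\beta+\epsilon s$. Thus $v$ has its law under $\mathbb P^\#_{\beta+\epsilon s}$, while the laws of $\eta$ and $\eta^\circ$ are tilted by $e^{s^\top\eta_E}$ and $e^{s^\top\eta^\circ_E}$. The blocks of $w^\circ$ remain independent. For large $n$, Lemma 7 applies with exponent $1+R\sqrt{\rho_k}$. Hence the tilted moments of $\eta$ and $\eta^\circ$, of any fixed order, are bounded and differ by $O(a\epsilon)$.

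Define
$$\mu_k(s)=J(\mathbb E_sv-\mathbb E^\#v)+\tau_k,\qquad \mu_k^*(s)=L(\mathbb E_s\eta-\eta),\qquad e_k=a\epsilon(1+|\eta|)^2+\mathbf 1_{\mathcal G^c}.$$
By Lemma 7, $\mathbb Ee_k^2\le Ca_k^2/n_k$.

**Lemma 8.** The following hold uniformly in $|s|\le R\sqrt{\rho_k}$.

(a) After centering, the laws of $Jv$ and $L\eta^\circ$ under $s$ are within $Ce_k$ in $\mathcal W_2$.

(b) In the recentered version, $|\mu_k(s)-\mu_k^*(s)|\le C\sqrt{\rho_k}\,e_k$.

(c) In the analytic version, $|\mu_k(s)-\mu_k^*(s)|\le Ce_k$ on $\mathcal G$.

*Proof.* Put $s_0=\sqrt{\rho_k}\,h_0$, so that $\widehat\beta_0=\beta+\epsilon s_0$. Then $\|G-G^*\|+\|J-J^*\|\le C\epsilon|s_0|$. By (12), $v$ and $u^\circ$ have bounded covariances for any value of $g$. This proves (a) on $\mathcal G^c$.

On $\mathcal G$ we have $|\widehat w-w^*|\asymp|\eta|$. The vectors $v$ and $u^\circ-\widehat u$ have the same convex support. Under $s$, the gradients of their negative log-densities at a point $z$ are
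$$Gz+g+J^\top(s_0-s)\qquad\text{and}\qquad G^*z+\gamma_F+G^*(\widehat u-u^*)-J^{*\top}s .$$
By (2), (7) and the block form of $M$,
$$g+H(\widehat B)_{FE}\,s_0=\nabla_uV(\widehat w)=\gamma_F+G^*(\widehat u-u^*)+O(e_k).$$
Also $\|H(\widehat B)-H(\beta)\|\le Ce_k$. The two gradients therefore differ by at most $C(\epsilon|z|+e_k)$. Since $\mathbb E_s|u^\circ-\widehat u|^2\le C(1+|\eta|)^2$, inequality (12) gives
$$\mathcal W_2(v,\,u^\circ-\widehat u)\le Ce_k .$$
This proves (a). Together with (8), it also shows that in the analytic version both $\mu_k(s)=J\mathbb E_sv$ and $\mu_k^*(s)$ equal $J^*(\mathbb E_su^\circ-\widehat u)+O(e_k)$. This proves (c).

For (b), the Jacobians of $\mu_k$ and $\mu_k^*$ are $\operatorname{Cov}_s(Jv)$ and $\operatorname{Cov}_s(L\eta,\eta_E)$. The first equals $\operatorname{Cov}_s(L\eta^\circ)+O(e_k)$ by (a). So does the second, by Lemma 7(c), (14) and the independence of $u^\circ$ and $\zeta^\circ$. Moreover,
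$$\mu_k(s_0)=\tau_k=JG^{-1}(\mathbb E_{s_0}\eta-\eta)_F,$$
which differs from $\mu_k^*(s_0)$ by at most $C\epsilon|s_0|(1+|\eta|)$. Integrating from $s_0$ to $s$, over a distance at most $2R\sqrt{\rho_k}$, proves (b). ∎

In the analytic version, the events $\mathcal G$ hold on all machines with probability tending to one, because $\sum_ke^{-cn_k}\to0$. Since $\sum_k\rho_ke_k\le(\sum_k\rho_ke_k^2)^{1/2}$, both versions satisfy
$$\sum_{k\ge1}\rho_ke_k^2=O_P(\Delta_2^2),\qquad \sum_{k\ge1}\sqrt{\rho_k}\,\sup_s|\mu_k(s)-\mu_k^*(s)|=O_P(\Delta).\tag{15}$$

### B.2 Proof of part (i)

Let $b=\beta+h/\sqrt n$ and $s_k=\sqrt{\rho_k}\,h$. Uniformly in $|h|\le R$,
$$\nabla_h\widetilde\ell=\Sigma(h_0-h)-\sum_{k\ge1}\sqrt{\rho_k}\,\mu_k(s_k),$$
$$\nabla_h\ell=\Sigma(h_0-h)-\sum_{k\ge1}\sqrt{\rho_k}\,\{\mu_k^*(s_k)+\mathbb E_{s_k}\eta_k^\perp-\eta_k^\perp\}+O(n^{-1/2}),$$
where $\eta^\perp=\eta_E-L\eta$.

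By (8), the algebra in (14), and Lemma 7(b), we have $\mathbb E_s|\eta_k^\perp|^2\le Ct_k^2$, where $t_k=\sqrt{n_k}\operatorname{diam}\mathcal Z_k+a_k/\sqrt{n_k}$. Differentiating in $s$ and using Cauchy–Schwarz gives $|\mathbb E_{s_k}\eta_k^\perp-\mathbb E_0\eta_k^\perp|\le C\sqrt{\rho_k}\,t_k$. The sum $\sum_k\sqrt{\rho_k}(\mathbb E_0\eta_k^\perp-\eta_k^\perp)$ has independent centered terms, so its second moment is at most $C\sum_k\rho_kt_k^2$.

With (15), the two gradients differ by $O_P(\Delta+\bar\delta)$ uniformly in $h$. Integrating in $h$ proves (i).

### B.3 Proof of part (ii)

Let $\mathbf e_j$ be the $j$th basis vector of $\mathbb R^E$. For a random vector $\Xi$, define
$$\Psi(\Sigma,\Xi)=\frac{\mathbb E\int_{-\infty}^0\phi_\Sigma(t\mathbf e_j-\Xi)\,dt}{\mathbb E\int_{-\infty}^{\infty}\phi_\Sigma(t\mathbf e_j-\Xi)\,dt}.$$
Suppose that $\Sigma$, $\Sigma^{-1}$ and $\mathbb E|\Xi|$ are bounded. Then both integrals are bounded Lipschitz functions of $(\Sigma,\Xi)$, and the denominator is bounded below. So $\Psi$ is Lipschitz in $\Sigma$, and Lipschitz in the law of $\Xi$ with respect to $\mathcal W_1$.

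For $k\ge1$, put $Y_k=-\mu_k^*(0)=L_k(\eta_k-\mathbb E\eta_k)$ and $Y_k^\circ=L_k(\eta_k^\circ-\mathbb E\eta_k^\circ)$, with the $\eta_k^\circ$ independent. Define
$$\widehat W=\sum_{k=0}^K\sqrt{\rho_k}\,Y_k=O_P(1),\qquad \Xi^\circ=\sum_{k=1}^K\sqrt{\rho_k}\,Y_k^\circ .$$
By (4), $\Pi_j(\beta_j)=\Psi(\Sigma,\Xi)$, where
$$\Xi=-\Sigma h_0+\sum_{k\ge1}\sqrt{\rho_k}\,\{J_k(v_k-\mathbb E_0v_k)+\mu_k(0)\}$$
under $\mathbb P_\beta^\#$. The squared distance $\mathcal W_2^2$ is subadditive over independent centered summands. With the data held fixed, Lemma 8(a), (13) and (15) therefore give $\mathcal W_2(\Xi,\Xi^\circ-\widehat W)=O_P(\Delta)$. Hence
$$\Pi_j(\beta_j)=\Psi^*(\widehat W)+O_P(\Delta),\qquad \Psi^*(w)=\Psi(\Sigma^*,\Xi^\circ-w).\tag{16}$$

Let $W^*=N^*+\Xi^\circ$, with $N^*\sim\mathcal N(0,\Sigma^*)$ independent. The function $\Psi^*$ is the conditional distribution function of $W_j^*$ given $W_{-j}^*$. Thus $\Psi^*(W^*)$ is exactly uniform, and it remains to couple $\widehat W$ with $W^*$.

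Lemma 7(c) for the central machine gives $\mathcal W_1(\sqrt{\rho_0}Y_0,N^*)\le Cn^{-1/2}$. For the local machines, fix a Borel set $\mathcal S$ and let $\Gamma(z)=\mathbb P(N^*+z\in\mathcal S)$. Its second derivatives are bounded uniformly in $\mathcal S$. For each $z$, the function
$$\varphi(x)=\rho_k^{-1}\{\Gamma(z+\sqrt{\rho_k}x)-\Gamma(z)-\sqrt{\rho_k}\,\nabla\Gamma(z)^\top x\}$$
satisfies $|\varphi(x)|\le C|x|^2$ and $|\nabla\varphi(x)|\le C|x|$. Apply Lemma 7(c), first to the means of $\eta_k$ and $\eta_k^\circ$ and then to $\varphi$. This gives $|\mathbb E\varphi(Y_k)-\mathbb E\varphi(Y_k^\circ)|\le Ca_k/\sqrt{n_k}$.

Both $Y_k$ and $Y_k^\circ$ are centered, so the linear terms vanish. Replacing the summands one at a time yields
$$d_{\rm TV}\Big(N^*+\sum_{k\ge1}\sqrt{\rho_k}\,Y_k,\ W^*\Big)\le C\sum_{k\ge1}\frac{\rho_ka_k}{\sqrt{n_k}}\le C\Delta_2\to0 .$$
There is therefore a coupling with $\widehat W=W^*+O_P(n^{-1/2})$. Since $\Psi^*$ is uniformly Lipschitz on bounded sets, (16) proves (ii).

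### B.4 Proof of parts (iii) and (iv)

Under every $\mathbb P_b^\#$, and given $W_{-j}=0$, we can write $W_j=X+\sigma N_1$. Here $\sigma^{-2}=(\Sigma^{-1})_{jj}$, and $N_1$ is standard normal and independent of $X$.

Let $\pi=1-\Pi_j(b_j)$, viewed as a function of $\sqrt n\,b_j$. Its derivative is $\operatorname{Cov}(W_j,\mathbf 1\{W_j>0\})$. Among events of probability $\pi$, the event $\{W_j>0\}$ maximizes the covariance with $W_j$. Comparing it with $\{N_1>-\Phi^{-1}(\pi)\}$ shows that $\Phi^{-1}(\pi)$ has derivative at least $\sigma$. The length of $\mathrm{CI}_j$ is thus at most $2z_{1-\alpha/2}/(\sigma\sqrt n)$, which is the Wald length.

For (iv), simulation adds to the $\tau_k$ errors that are independent and centered given the data, with variance $O(1/n_{\rm sim})$. This translates $W$ by $O_P(n_{\rm sim}^{-1/2})$. Both $\nabla_h\widetilde\ell$ and $\Psi(\Sigma,\Xi)$ then change by that order. ∎

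## Appendix C. Proof of Proposition 4

Fix a machine of size $m$. Let $X=mT$ be its binomial count and $l=m(1/2+\lambda^\circ)$. The selection event is $\{X\ge l+1\}$ at $\lambda^\circ$, and $\{X\ge l\}$ for slightly smaller penalties. Put $\pi=\mathbb P(X=l\mid X\ge l)$.

(i) Under $\beta=0$, ratios of successive binomial probabilities beyond $l$ are at most $(m-l)/l\le e^{-4\lambda^\circ}$. Hence $1-\pi\le e^{-4\lambda^\circ}$. So $\log\mathbb P_0(\mathcal A)$ jumps at $\lambda^\circ$ by at least $4\sum_k\lambda_k^\circ\ge2\sum_ka_k/\sqrt{n_k}$. A continuous function misses one side of a jump by at least half its size.

(ii) For a parameter $b\le0$, the atoms of $X-l$ given $X\ge l$ are at most $\pi$. Its mean is therefore at least $\sum_{i\ge1}(1-i\pi)_+\ge(1-\pi)/(2\pi)$. Consequently,
$$\frac d{db}\log\frac{\mathbb P_b(X\ge l+1)}{\mathbb P_b(X\ge l)}=\frac\pi{1-\pi}\,\mathbb E_b[X-l\mid X\ge l]\ge\frac12 .$$
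Integrating over $[-1/\sqrt n,0]$ and summing over machines gives a jump of at least $K/(2\sqrt n)$.

(iii) Take $\lambda^\circ\asymp m^{-1/2}$. Since $\log K=o(m)$, we may further condition every local machine on $X\le(1/2+c)m$, with $c$ small enough that $\mathcal G$ holds.

Let $\chi_\lambda(X)$ be the value that $\mu_k(0)$ takes when $\widehat\beta_0=0$. It is continuous in $\lambda$ and has bounded second moment. Inequality (12) gives $|\mu_k(0)-\chi_\lambda(X)|\le C|\widehat\beta_0|(1+|\eta_k|)$. Let $\bar\chi(\lambda)$ be the conditional mean of $\chi_\lambda(X)$. Under $\mathbb P_0^\#$, the variable $W$ then has bounded variance and mean $\sqrt{K/2}\,\bar\chi(\lambda)+O_P(1)$.

As $\lambda\uparrow\lambda^\circ$,
$$\bar\chi(\lambda)\to\pi'\chi_*+(1-\pi')\bar\chi(\lambda^\circ),$$
where $\pi'\ge\pi\ge c/\sqrt m$ and $\chi_*=\lim\chi_\lambda(l)$. At $X=l$, the limit has $\widehat u=0$. There $v$ is a positive truncated Gaussian with bounded parameters, so $\chi_*\ge c$.

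It follows that $|\bar\chi(\lambda)|\ge c/\sqrt m$, either at $\lambda^\circ$ or just below it. Since $K/m\to\infty$, the mean of $W$ diverges. By Chebyshev's inequality, $\min\{\Pi_1(0),1-\Pi_1(0)\}\to0$ in probability. ∎

## Appendix D. Proof of Proposition 5

We use the primal–dual witness argument of Wainwright (2009). The restricted solution $\widehat B$ is the unique solution of the full Lasso whenever
$$\|\{T-\nabla\psi(\widehat B)\}_{E^c}\|_\infty<\lambda.\tag{17}$$

Apply Appendix A.2 to the columns in $E$. Consider a cell $\mathcal B$ with center $w'$, and put $\theta'=\theta(w')$ and $b'=b(w')$. If $\widehat w\in\mathcal B$, then entrywise
$$T-\nabla\psi(\widehat B)=\{T-\nabla\psi(\theta')\}+\bar H(\theta'-b')+O(\epsilon),$$
where $\bar H$ is the average of $H$ along the segment from $b'$ to $\theta'$.

The coordinates of $\bar H(\theta'-b')$ in $E$ equal $(\lambda S,\epsilon\zeta')$, which has sup-norm at most $\lambda$. Its coordinates in $E^c$ are obtained from these by multiplying by $\bar H_{E^cE}\bar H_{EE}^{-1}$. For small $c_1$, they are at most $(1-1/(2\kappa))\lambda$ in absolute value. For large $C_0$, the $O(\epsilon)$ term is at most $\lambda/(8\kappa)$.

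Failure of (17) therefore forces $\|T-\nabla\psi(\theta')\|_\infty\ge\lambda/(4\kappa)$. By Chernoff's bound, this has $\mathbb P_{\theta'}$-probability at most $2pe^{-cm\lambda^2}$. By (11),
$$\mathbb P_\beta\big(\widehat w\in\mathcal B,\ (17)\text{ fails}\big)\le Cp\,a^de^{-cm\lambda^2}\int_{\mathcal B}e^{Cr}f .$$
Sum over cells, using (9) and Lemma 7. Given $\mathcal A'$, condition (17) fails on this machine with probability at most $Cpa^de^{-cm\lambda^2}+Ce^{-cm}$. For large $C_0$, this is at most $2n^{-2}$. A union bound over machines proves the first claim.

The same argument applies at every $b\in\mathbb R^E$ with $|b-\beta|\le R/\sqrt n$, once $n$ is large. So the log-probabilities of $\mathcal A$ and $\mathcal A'$ differ by $O(1/n)$ at all such $b$. The two conditional laws differ by at most $2/n$ in total variation. Theorems 1 and 3 for $\mathcal A'$ now give the remaining claims. ∎

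## References

Barndorff-Nielsen, O. E. (1983). On a formula for the distribution of the maximum likelihood estimator. *Biometrika* 70.

Battey, H., Fan, J., Liu, H., Lu, J. and Zhu, Z. (2018). Distributed testing and estimation under sparse high dimensional models. *Ann. Statist.* 46.

Bobkov, S. G. and Ledoux, M. (2000). From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.* 10.

Borovkov, A. A. and Mogul'skii, A. A. (1998). Integro-local limit theorems including large deviations for sums of random vectors. *Theory Probab. Appl.* 43.

Daniels, H. E. (1954). Saddlepoint approximations in statistics. *Ann. Math. Statist.* 25.

Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.

He, J. and Liu, S. (2026). Pseudo-marginal sampling for selective inference. arXiv:2611.13492.

Jordan, M. I., Lee, J. D. and Yang, Y. (2019). Communication-efficient distributed statistical inference. *J. Amer. Statist. Assoc.* 114.

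Kivaranovic, D. and Leeb, H. (2020). A (tight) upper bound for the length of confidence intervals with conditional coverage. arXiv preprint.

Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. (2016). Exact post-selection inference, with application to the lasso. *Ann. Statist.* 44.

Liu, S. and Panigrahi, S. (2025). Selective inference with distributed data. *J. Mach. Learn. Res.* 26(12). arXiv:2301.06162.

Panigrahi, S. (2023). Carving model-free inference. *Ann. Statist.* 51.

Panigrahi, S., Fry, K. and Taylor, J. (2024). Exact selective inference with randomization. *Biometrika* 111.

Panigrahi, S. and Taylor, J. (2023). Approximate selective inference via maximum likelihood. *J. Amer. Statist. Assoc.* 118.

Perry, R., Panigrahi, S. and Witten, D. (2026). Post-selection inference for penalized M-estimators via score thinning. arXiv:2601.13514.

Petrov, V. V. (1975). *Sums of Independent Random Variables*. Springer.

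Shen, Q., Gregory, K. and Huang, X. (2026). Post-selection inference in generalized linear models via parametric programming. arXiv:2603.24875.

Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. *Ann. Math. Statist.* 36.

Tian, X. and Taylor, J. (2018). Selective inference with a randomized response. *Ann. Statist.* 46.

Tian Harris, X., Panigrahi, S., Markovic, J., Bi, N. and Taylor, J. (2016). Selective sampling after solving a convex problem. arXiv preprint.

Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* 55.

Yuan, X., Teng, J. and Zhou, Y. (2026). Distributed selective inference for quantile regression. arXiv:2608.13311.

Zhang, Y., Duchi, J. C. and Wainwright, M. J. (2013). Communication-efficient algorithms for statistical optimization. *J. Mach. Learn. Res.* 14.

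Zhou, Q. (2014). Monte Carlo simulation for Lasso-type problems by estimator augmentation. *J. Amer. Statist. Assoc.* 109.
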